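\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dt}{\,\frac{d\theta}{2\pi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title{The Schur Algorithm and the Lukic Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breuer, Simon and Zeitouni showed that, for real Verblunsky coefficients, Lukic's conditions make $(1-\cos\theta)^2(1+\cos\theta)\log w$ integrable. We give a short proof, valid for complex coefficients, using only the Schur algorithm, Fatou's lemma and H\"older's inequality. The point is that the quartic part of the sum rule is a sum of two squares, up to a multiple of $(S-1)^2(S+1)\alpha$. The same identity gives the converse. We also derive their general sum rule without large deviations.
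\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Our subject is higher order Szeg\H{o} theorems for orthogonal polynomials on the unit circle. Let
\[
d\mu=w(\theta)\frac{d\theta}{2\pi}+d\mu_s
\]
be a probability measure on $\partial\bbD$ with infinite support and singular part $\mu_s$, and let $\alpha=\{\alpha_n\}_{n\ge0}\in\bbD^\infty$ be its Verblunsky coefficients \cite{OPUC1}. By the Szeg\H{o}--Verblunsky theorem, $\log w$ is integrable exactly when $\alpha\in\ell^2$. Simon \cite[Section 2.8]{OPUC1} proposed a similar criterion, or gem, for
\begin{equation}\label{1.1}
\int\prod_{j=1}^k\bigl(1-\cos(\theta-\theta_j)\bigr)^{m_j}\log w(\theta)\dt>-\infty .
\end{equation}
He proved it when $\sum m_j=1$, Simon--Zlato\v{s} \cite{SZ} when $\sum m_j=2$, and Golinskii--Zlato\v{s} \cite{GZ} when $\alpha\in\ell^4$. Lukic \cite{Lukic} showed that it fails for
\begin{equation}\label{1.2}
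\int(1-\cos\theta)^2(1+\cos\theta)\log w(\theta)\dt>-\infty ,
\end{equation}
which is called the $(2,1)$ case, and made a new conjecture. With $(S\alpha)_n=\alpha_{n+1}$, it predicts that \eqref{1.2} is equivalent to
\begin{align}
&(S-1)^2(S+1)\alpha\in\ell^2, \tag{L1}\\
&(S-1)^2\alpha\in\ell^4, \tag{L2}\\
&\alpha\in\ell^6. \tag{L3}
\end{align}
He verified this under the a priori assumptions $(S^2-1)\alpha\in\ell^2$ and $\alpha\in\ell^6$.

Breuer, Simon and Zeitouni \cite{BSZ} (henceforth BSZ) obtained a general sum rule for \eqref{1.1}, and deduced that (L1--3) imply \eqref{1.2} when $\alpha$ is real \cite[Theorem 9.1]{BSZ}. Yan \cite{Yan1} then proved sufficiency for one singular point of any order, and Du \cite{Du} obtained various conditional gems from explicit formulas for the coefficients of the orthogonal polynomials. A proof of the whole conjecture was announced in \cite{Piao}, but Yan \cite{Yan2} has since given a counterexample with $m_1=m_2=3$.

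The argument of BSZ has two stages. The sum rule comes from large deviations for a random matrix model, following Gamboa--Nagel--Rouault \cite{GNR}. Its quartic terms, computed from traces of GGT matrices, are then treated by a Gagliardo--Nirenberg inequality and a case analysis of conditionally convergent sums.

We replace the first stage by the Schur algorithm and Fatou's lemma, and the second by one polynomial identity. If $a,b,c,d$ are consecutive Verblunsky coefficients, then after index shifts the quartic term of the sum rule is
\begin{equation}\label{1.3}
|b-a|^2|c-b|^2+|b+c|^2|c-a|^2+2\re\bigl[(a-b-c+d)W\bigr],
\end{equation}
with $W$ cubic. Under (L1--3), each of these three terms is absolutely summable.

Section \ref{s2} contains the one summation by parts that we need, and Section \ref{s3} treats sum rules. In Section \ref{s4} we prove that (L1--3) imply \eqref{1.2} for complex $\alpha$. That proof consists of Propositions \ref{P2.1}, \ref{P3.1} and \ref{P4.2}, followed by H\"older's inequality. The rest of Section \ref{s3} recovers the general sum rule and gem of BSZ, and Section \ref{s5} shows that \eqref{1.2} implies (L1--3).

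Section \ref{s3} is a streamlined form of the step-by-step method of Killip--Simon \cite{KS} and Simon \cite{OPUC1}. General sum rules were obtained before BSZ by Denisov--Kupin \cite{DK}, following Nazarov et al.\ \cite{NPVY}, and in \cite{GZ}, which is the closest to our treatment. We claim no novelty for the sum rule itself. We have not found \eqref{1.3}, or the unconditional converse in the $(2,1)$ case, in earlier work.

\section{The Lukic Condition}\label{s2}

Lukic's own formulation asks for a splitting $\alpha=\xi+\xi'$ with
\[
(S-1)^2\xi\in\ell^2,\quad \xi\in\ell^6,\qquad (S+1)\xi'\in\ell^2,\quad \xi'\in\ell^4 .
\]
This is known to be equivalent to (L1--3) \cite[Section 2]{BSZ}. Indeed, a splitting clearly gives (L1--3), and conversely one can take $\xi=\frac14(3-S)(S+1)\alpha$ and $\xi'=\frac14(S-1)^2\alpha$.

When forming differences and norms, we extend $\alpha$ to $\bbZ$ by zero. Put
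\begin{equation}\label{2.1}
s=(S-1)\alpha,\quad \beta=(S+1)\alpha,\quad \gamma=(S-1)\beta,\quad q=(S-1)\gamma .
\end{equation}
Thus $\gamma_n=s_n+s_{n+1}$, and (L1) says that $q\in\ell^2$.

\begin{proposition}\label{P2.1}
Let $\alpha$ have finite support, and set
\[
K=\sum_n\bigl(|\beta_n|^2+|\beta_{n+1}|^2\bigr)|\gamma_n|^2 .
\]
Then
\begin{equation}\label{2.2}
\tfrac12\norm{\gamma}_4^4\le K\le-2\re\sum_n q_n|\beta_{n+1}|^2\bar\beta_{n+1}\le16\norm{q}_2\norm{\alpha}_6^3 .
\end{equation}
\end{proposition}

\begin{remark}
This is a discrete version of $3\int u^2(u')^2=-\int u^3u''$. It takes the place of the Gagliardo--Nirenberg inequality of \cite{SZ,BSZ}, which also comes from a summation by parts.
\end{remark}

\begin{proof}
The first inequality holds because $\gamma_n=\beta_{n+1}-\beta_n$. The last is the Schwarz inequality together with $\norm{\beta}_6\le2\norm{\alpha}_6$. For the middle one, use
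\[
2\re\bigl[(y-x)(|y|^2\bar y-|x|^2\bar x)\bigr]=(|x|^2+|y|^2)|y-x|^2+(|y|^2-|x|^2)^2
\]
with $x=\beta_n$ and $y=\beta_{n+1}$. Drop the last square, sum over $n$, and sum the left side by parts.
\end{proof}

\section{Sum Rules}\label{s3}

We recall the Schur algorithm \cite[Sections 1.3 and 3.1]{OPUC1}. The Schur function $f_0$ of $\mu$ is defined by
\[
F(z)=\int\frac{e^{i\theta}+z}{e^{i\theta}-z}\,d\mu(\theta)=\frac{1+zf_0(z)}{1-zf_0(z)},
\]
and $w=\re F$ a.e.\ on $\partial\bbD$. By Geronimus' theorem, the Schur functions $f_n:\bbD\to\bbD$ belonging to the tails $(\alpha_n,\alpha_{n+1},\dots)$ obey
\begin{equation}\label{3.1}
f_n=\frac{\alpha_n+zf_{n+1}}{1+\bar\alpha_nzf_{n+1}}=\alpha_n+\frac{(1-|\alpha_n|^2)zf_{n+1}}{1+\bar\alpha_nzf_{n+1}} ,
\end{equation}
and $f_n\equiv0$ if the tail is zero. Consequently, a.e.\ on $\partial\bbD$,
\begin{equation}\label{3.2}
w=\frac{1-|f_0|^2}{|1-zf_0|^2},\qquad
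1-|f_n|^2=\frac{(1-|\alpha_n|^2)(1-|f_{n+1}|^2)}{|1+\bar\alpha_nzf_{n+1}|^2}.
\end{equation}
By \eqref{3.1} and induction on $j$, the coefficient of $z^j$ in $f_n$ is a polynomial in $\alpha_n,\dots,\alpha_{n+j}$ and their conjugates, the same polynomial for every $n$.

Fix a polynomial $Q$ of degree $L\ge1$, and let $h_k=\int e^{ik\theta}|Q(e^{i\theta})|^2\dt$. Every weight in \eqref{1.1} has the form $|Q|^2$. For $|a|\le1$, the function
\begin{equation}\label{3.3}
\log(1+\bar azf_{n+1})=\sum_{k\ge1}u_kz^k
\end{equation}
has bounded imaginary part, so it lies in $H^2$. Hence
\begin{equation}\label{3.4}
\int|Q|^2\log|1+\bar azf_{n+1}|^2\dt=2\re\sum_{k=1}^Lh_ku_k=:P(a,\alpha_{n+1},\dots,\alpha_{n+L}).
\end{equation}
Here $P$ is a fixed polynomial in its arguments and their conjugates, and it vanishes when $a=0$. Define
\begin{align}
G_n&=P(\alpha_n,\dots,\alpha_{n+L})-h_0\log(1-|\alpha_n|^2),\label{3.5}\\
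Y(\alpha)&=-\int|Q|^2\log(1-|f_0|^2)\dt\in[0,\infty].\label{3.6}
\end{align}
We write $\alpha^{[N]}=(\alpha_0,\dots,\alpha_{N-1},0,0,\dots)$.

\begin{proposition}\label{P3.1}
For every $\alpha\in\bbD^\infty$:

{\rm(a)} $\displaystyle-\int|Q|^2\log w\dt=P(-1,\alpha_0,\dots,\alpha_{L-1})+Y(\alpha)$.

{\rm(b)} $Y(\alpha)=\sum_{n=0}^{N-1}G_n+Y(\alpha_N,\alpha_{N+1},\dots)$ for all $N$. In particular, $Y(\alpha)=\sum_{n\in\bbZ}G_n$ if $\alpha$ has finite support.

{\rm(c)} $Y(\alpha)\le\liminf_{N\to\infty}Y(\alpha^{[N]})$.
\end{proposition}

\begin{remark}
For $Q\equiv1$, the formula for $Y$ in terms of $\alpha$ is due to Boyd \cite{Boyd}. Part (c) does the job usually done by semicontinuity of the entropy.
\end{remark}

\begin{proof}
For (a) and (b), take logarithms in \eqref{3.2} and apply \eqref{3.4}, noting that $G_n=0$ whenever $\alpha_n=0$. For (c), expand the logarithm in \eqref{3.6} and use Parseval's identity:
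\[
Y(\alpha)=\sum_{k\ge1}\frac1k\sum_{j\ge0}\bigl|\text{coefficient of $z^j$ in }Qf_0^k\bigr|^2 .
\]
Each term is nonnegative, and is unchanged when $\alpha$ is replaced by $\alpha^{[N]}$ with $N>j$. Fatou's lemma gives (c).
\end{proof}

Section \ref{s4} needs nothing more from this section. For the general sum rule we also use Rakhmanov's theorem \cite[Chapter 9]{OPUC2}: if $w>0$ a.e., then $\alpha_n\to0$.

\begin{theorem}[Sum Rule and Gem]\label{T3.2}
For every $\alpha\in\bbD^\infty$, the series $\sum_{n\ge0}G_n$ either converges or diverges to $+\infty$, and
\begin{equation}\label{3.7}
-\int|Q|^2\log w\dt=P(-1,\alpha_0,\dots,\alpha_{L-1})+\sum_{n=0}^\infty G_n .
\end{equation}
Moreover, $Y(\alpha^{[N]})\to Y(\alpha)$.
\end{theorem}

\begin{proof}
Truncation at $N$ changes $G_0,\dots,G_{N-1}$ only through the polynomial parts of the last $L$ of them. So Proposition \ref{P3.1}(b) gives
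\begin{equation}\label{3.8}
\Bigl|Y(\alpha^{[N]})-\sum_{n=0}^{N-1}G_n\Bigr|\le C\sum_{j=N}^{N+L-1}|\alpha_j| .
\end{equation}
If $Y(\alpha)=\infty$, then $Y(\alpha^{[N]})\to\infty$ by (c), and the partial sums tend to $\infty$ by \eqref{3.8}. If $Y(\alpha)<\infty$, then $w>0$ a.e., so the right side of \eqref{3.8} tends to $0$. The partial sums are at most $Y(\alpha)$ by (b), and their lower limit is at least $Y(\alpha)$ by (c). In both cases the partial sums and $Y(\alpha^{[N]})$ tend to $Y(\alpha)$. Now apply (a).
\end{proof}

BSZ express the coefficient side through traces. To compare the two forms, normalize $h_0=1$ and put
\[
d\eta=|Q|^2\dt,\qquad V(\lambda)=2\int\log|\lambda-e^{i\theta}|\,d\eta(\theta)\quad(|\lambda|=1).
\]

\begin{proposition}\label{P3.3}
Let $U$ be an $N\times N$ unitary matrix with a cyclic unit vector whose spectral measure has Verblunsky coefficients $\alpha_0,\dots,\alpha_{N-1}$, where $|\alpha_{N-1}|=1$. In this proposition only, set $\alpha_{-1}=-1$, and let $\alpha_j=0$ for $j\ge N$. Then
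\begin{equation}\label{3.9}
\tr V(U)=\sum_{n=-1}^{N-2}P(\alpha_n,\dots,\alpha_{n+L}).
\end{equation}
\end{proposition}

\begin{proof}
For an $N$-point measure the Schur algorithm ends with $f_{N-1}\equiv\alpha_{N-1}$. So \eqref{3.1} and \eqref{3.4} remain valid if we set $f_j\equiv0$ for $j\ge N$. Let $B_n=\prod_{j=n}^{N-2}(1+\bar\alpha_jzf_{j+1})$ and $A_n=B_nf_n$. By \eqref{3.1},
\[
B_n=B_{n+1}+\bar\alpha_nzA_{n+1},\qquad A_n=\alpha_nB_{n+1}+zA_{n+1},
\]
so $A_n$ and $B_n$ are polynomials of degree at most $N-1-n$. Thus $B_{-1}=B_0-zA_0$ has degree at most $N$ and equals $1$ at $0$. It vanishes at the $N$ eigenvalues $\lambda_j$ of $U$, since these are poles of $F=(B_0+zA_0)/B_{-1}$. Hence $B_{-1}=\prod_j(1-\bar\lambda_jz)$. Integrating $\log|B_{-1}|^2$ against $\eta$ gives \eqref{3.9}.
\end{proof}

\begin{remarks}
1. Let $\Sigma(\mu)$ denote the right side of \eqref{3.7}. The relative entropy is $H(\eta\,|\,\mu)=\int\log(|Q|^2/w)\,d\eta$, so \eqref{3.7} for $\mu$ and for $\eta$ gives $H(\eta\,|\,\mu)=\Sigma(\mu)-\Sigma(\eta)$. In view of \eqref{3.9}, this is the abstract gem and sum rule of \cite[Theorems 3.5 and 3.6]{BSZ}.

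2. BSZ allow any decomposition $\tr V(U)=F_-+\sum_nG(\alpha_n,\dots,\alpha_{n+L})+F_+$ into $N$-independent polynomials, with boundary terms $F_\pm$ and $G(0)=0$. The choice does not matter. Evaluating on $(\alpha_0,\dots,\alpha_M,0,\dots,0,1)$ shows that, on finitely supported sequences, $F_-+\sum_{n\ge0}G$ depends on the choice only through an additive constant. So the partial sums for two choices, with $F_-$ included, differ by that constant and an error as in \eqref{3.8}.
\end{remarks}

\section{The (2,1) Case}\label{s4}

We come to the theorem of BSZ, without the assumption that $\alpha$ is real.

\begin{theorem}\label{T4.1}
If $\alpha\in\bbD^\infty$ obeys {\rm(L1--3)}, then \eqref{1.2} holds.
\end{theorem}

From now on $Q(z)=(z-1)^2(z+1)$, so that
\[
|Q|^2=8(1-\cos\theta)^2(1+\cos\theta),\qquad (h_0,h_1,h_2,h_3)=(4,-1,-2,1).
\]
Write $(a,b,c,d)=(\alpha_n,\alpha_{n+1},\alpha_{n+2},\alpha_{n+3})$. In the notation of \eqref{2.1},
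\begin{gather*}
s_n=b-a,\quad s_{n+1}=c-b,\quad \beta_{n+1}=b+c,\\
\gamma_n=c-a,\quad q_n=a-b-c+d .
\end{gather*}

\begin{proposition}\label{P4.2}
If $\alpha$ has finite support, then
\begin{equation}\label{4.1}
Y(\alpha)=\sum_{n\in\bbZ}\Bigl[|q_n|^2+|s_ns_{n+1}|^2+|\beta_{n+1}\gamma_n|^2+2\re(q_nW_n)+R_n+\Lambda_n\Bigr],
\end{equation}
where $\Lambda_n=4\sum_{k\ge4}|a|^{2k}/k$ and
\begin{align*}
W_n&=\bar bc(\bar c-\bar b)-\bar a(|b|^2+|c|^2),\\
R_n&=\tfrac43|a|^6+2\re\bigl[\bar a|b|^2(|c|^2d+\bar bc^2+\bar abc)+\tfrac13\bar a^3b^3\bigr].
\end{align*}
\end{proposition}

\begin{remark}
On a stretch where $\alpha_n=(-1)^nt$, both $q$ and $\beta$ vanish, while $|s_ns_{n+1}|^2=16|t|^4$. This is the term that makes (L2) necessary.
\end{remark}

\begin{proof}
By \eqref{3.1},
\[
f_{n+1}=b+(1-|b|^2)\bigl[cz+(d-|c|^2d-\bar bc^2)z^2\bigr]+O(z^3).
\]
So the first coefficients in \eqref{3.3} are
\begin{gather*}
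u_1=\bar ab,\qquad u_2=\bar ac(1-|b|^2)-\tfrac12\bar a^2b^2,\\
u_3=\bar a(1-|b|^2)(d-|c|^2d-\bar bc^2-\bar abc)+\tfrac13\bar a^3b^3 .
\end{gather*}
By Proposition \ref{P3.1}(b), $Y(\alpha)$ is the sum over $n\in\bbZ$ of
\[
G_n=-4\log(1-|a|^2)+2\re(u_3-2u_2-u_1).
\]
We sort by degree, and may shift the indices of any monomial without changing the sum. The terms of degree six are $R_n$, and those of higher degree are $\Lambda_n$. The quadratic part, $4|a|^2+2\re[\bar a(d-2c-b)]$, has the same sum as $|q_n|^2$.

With $m=|b|^2+|c|^2$, the quartic part is
\[
2|a|^4+2\re\bigl[\bar a^2b^2-m\bar ad+2\bar ac|b|^2-\bar a\bar bc^2-\bar a^2bc\bigr].
\]
Shift $2|a|^4$ to $|b|^4+|c|^4$, $\bar a^2b^2$ to $\bar b^2c^2$, $\bar a^2bc$ to $\bar b^2cd$, and one of the two copies of $\bar ac|b|^2$ to $\bar bd|c|^2$. With $x=\bar bc$ and $\sigma=c-b$, the result is
\[
T=|b|^4+|c|^4+2\re\bigl[x^2-m\bar ad+x(d\bar\sigma-\bar a\sigma)\bigr].
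\]
The coefficient of $d$ inside the bracket is $W_n$, and $d=b+\gamma_n+q_n$. Hence $T=T_0+2\re(q_nW_n)$, where $T_0$ is the value of $T$ at $d=b+\gamma_n$.

Put $r=2\re x$ and $y=2\re(\gamma_n\bar\sigma)$. For $a=c-\gamma_n$ and $d=b+\gamma_n$,
\begin{align*}
|b|^4+|c|^4+2\re x^2&=m^2+r^2-4|x|^2,\\
2\re(\bar ad)&=r+y-2|\gamma_n|^2,\\
d\bar\sigma-\bar a\sigma&=2\bar x-m+y .
\end{align*}
Therefore $T_0=(m-r)^2-(m-r)y+2m|\gamma_n|^2$. Since $m-r=|\sigma|^2$ and $2m=|\sigma|^2+|b+c|^2$,
\[
T_0=|\sigma|^2|\sigma-\gamma_n|^2+|b+c|^2|\gamma_n|^2=|s_ns_{n+1}|^2+|\beta_{n+1}\gamma_n|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4.1}]
First let $\alpha$ have finite support. Since $4s_ns_{n+1}=\gamma_n^2-(s_{n+1}-s_n)^2$, Proposition \ref{P2.1} gives
\begin{align*}
\sum_n\bigl[|s_ns_{n+1}|^2+|\beta_{n+1}\gamma_n|^2\bigr]
&\le\tfrac18\norm{(S-1)^2\alpha}_4^4+\tfrac18\norm{\gamma}_4^4+K\\
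&\le\tfrac18\norm{(S-1)^2\alpha}_4^4+20\norm{q}_2\norm{\alpha}_6^3 .
\end{align*}
By H\"older's inequality, $\norm{W}_2\le4\norm{\alpha}_6^3$ and $\norm{R}_1\le8\norm{\alpha}_6^6$. So \eqref{4.1} yields
\begin{equation}\label{4.2}
Y(\alpha)\le\norm{q}_2^2+\tfrac18\norm{(S-1)^2\alpha}_4^4+28\norm{q}_2\norm{\alpha}_6^3+8\norm{\alpha}_6^6+\sum_n\frac{|\alpha_n|^8}{1-|\alpha_n|^2}.
\end{equation}

Now let $\alpha$ obey (L1--3). Then $\sup_n|\alpha_n|<1$, so the right side of \eqref{4.2} is finite. It stays bounded when $\alpha$ is replaced by $\alpha^{[N]}$, because, apart from at most three bounded entries, truncating $\alpha$ merely truncates $q$ and $(S-1)^2\alpha$. Thus $Y(\alpha)<\infty$ by Proposition \ref{P3.1}(c), and \eqref{1.2} follows from Proposition \ref{P3.1}(a).
\end{proof}

\section{The Converse in the (2,1) Case}\label{s5}

The identity \eqref{4.1} also bounds $Y$ from below.

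\begin{theorem}\label{T5.1}
If \eqref{1.2} holds, then $q\in\ell^2$, $(S-1)\alpha\in\ell^4$ and $\alpha\in\ell^6$. Hence \eqref{1.2} is equivalent to {\rm(L1--3)}.
\end{theorem}

\begin{proof}
First let $\alpha$ have finite support. The homogeneous polynomials $W_n+\frac14|\beta_{n+1}|^2\bar\beta_{n+1}$ and $R_n-8|a|^6$ vanish when $a=b=c=d$. So each is a sum of products containing one of $s_n,s_{n+1},s_{n+2}$ or its conjugate as a factor. By H\"older's inequality and Proposition \ref{P2.1}, with an absolute constant $C$,
\begin{align*}
\sum_n2\re(q_nW_n)&\ge\tfrac18\norm{\gamma}_4^4-C\norm{q}_2\norm{s}_6\norm{\alpha}_6^2,\\
\sum_nR_n&\ge8\norm{\alpha}_6^6-C\norm{s}_6\norm{\alpha}_6^5 .
\end{align*}
By Young's inequality, the two subtracted terms add up to at most $\frac12\norm{q}_2^2+4\norm{\alpha}_6^6+C'\norm{s}_6^6$.

Since $\gamma_n=s_n+s_{n+1}$, we have $|s_n|^2\le|\gamma_n|^2+2|s_ns_{n+1}|$, and so
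\[
\tfrac1{16}|s_n|^4\le\tfrac18|\gamma_n|^4+|s_ns_{n+1}|^2 .
\]
Dropping the remaining nonnegative terms in \eqref{4.1}, we get
\[
Y(\alpha)\ge\tfrac12\norm{q}_2^2+\tfrac1{16}\norm{s}_4^4+4\norm{\alpha}_6^6-C'\norm{s}_6^6 .
\]
Now $\norm{s}_6^6\le4\norm{\alpha}_\infty^2\norm{s}_4^4$. So there is an absolute $\delta>0$ such that
\begin{equation}\label{5.1}
Y(\alpha)\ge\tfrac12\norm{q}_2^2+\tfrac1{32}\norm{s}_4^4+4\norm{\alpha}_6^6\qquad\text{if }\norm{\alpha}_\infty\le\delta .
\end{equation}

Suppose now that \eqref{1.2} holds. Then $Y(\alpha)<\infty$, and $\alpha_n\to0$ by Rakhmanov's theorem. Passing to a tail of $\alpha$ keeps $Y$ finite, by Proposition \ref{P3.1}(b), and does not affect the conclusion. So we may assume $\norm{\alpha}_\infty\le\delta$. Apply \eqref{5.1} to $\alpha^{[N]}$. The left side stays bounded by Theorem \ref{T3.2}, and Fatou's lemma gives $q\in\ell^2$, $s\in\ell^4$ and $\alpha\in\ell^6$. These imply (L1--3), and Theorem \ref{T4.1} supplies the other direction.
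\end{proof}

\begin{thebibliography}{99}

\bibitem{Boyd} D.~W.~Boyd, \emph{Schur's algorithm for bounded holomorphic functions}, Bull. London Math. Soc. \textbf{11} (1979), 145--150.

\bibitem{BSZ} J.~Breuer, B.~Simon and O.~Zeitouni, \emph{Large deviations and the Lukic conjecture}, Duke Math. J. \textbf{167} (2018), 2857--2902.

\bibitem{DK} S.~Denisov and S.~Kupin, \emph{Asymptotics of the orthogonal polynomials for the Szeg\H{o} class with a polynomial weight}, J. Approx. Theory \textbf{139} (2006), 8--28.

\bibitem{Du} Z.~Du, \emph{Sum rules and Simon spectral gem problem on higher order Szeg\H{o} theorems}, arXiv:2312.01323.

\bibitem{GNR} F.~Gamboa, J.~Nagel and A.~Rouault, \emph{Sum rules via large deviations}, J. Funct. Anal. \textbf{270} (2016), 509--559.

\bibitem{GZ} L.~Golinskii and A.~Zlato\v{s}, \emph{Coefficients of orthogonal polynomials on the unit circle and higher-order Szeg\H{o} theorems}, Constr. Approx. \textbf{26} (2007), 361--382.

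\bibitem{KS} R.~Killip and B.~Simon, \emph{Sum rules for Jacobi matrices and their applications to spectral theory}, Ann. of Math. \textbf{158} (2003), 253--321.

\bibitem{Lukic} M.~Lukic, \emph{On a conjecture for higher-order Szeg\H{o} theorems}, Constr. Approx. \textbf{38} (2013), 161--169.

\bibitem{NPVY} F.~Nazarov, F.~Peherstorfer, A.~Volberg and P.~Yuditskii, \emph{On generalized sum rules for Jacobi matrices}, Int. Math. Res. Not. (2005), 155--186.

\bibitem{Piao} D.~Piao, \emph{A complete proof of the Simon--Lukic conjecture for higher-order Szeg\H{o} theorems}, arXiv:2601.12332.

\bibitem{OPUC1} B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1: Classical Theory}, American Mathematical Society, Providence, RI, 2005.

\bibitem{OPUC2} B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 2: Spectral Theory}, American Mathematical Society, Providence, RI, 2005.

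\bibitem{SZ} B.~Simon and A.~Zlato\v{s}, \emph{Higher-order Szeg\H{o} theorems with two singular points}, J. Approx. Theory \textbf{134} (2005), 114--129.

\bibitem{Yan1} J.~Yan, \emph{An algebra model for the higher-order sum rules}, Constr. Approx. \textbf{48} (2018), 453--471.

\bibitem{Yan2} J.~Yan, \emph{A mixed-resonance counterexample to the Lukic conjecture}, arXiv:2607.26419.

\end{thebibliography}

\end{document}
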